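\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cal}{\mathcal}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The real line with two discrete subgroups]
{A short proof of decidability for the real line with two discrete subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hieronymi proved that $(\R,<,+,\Z,\Z a)$ has a decidable theory for every quadratic $a$. We deduce this from B\"uchi's theorem by three elementary lemmas, without continued fractions or Ostrowski numeration. Real numbers are written in a base obtained from Pell's equation, and the integers are then exactly the numbers that have a palindromic representation. The same argument covers multiplication by $a$.
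\end{abstract}
\maketitle

\section{Introduction}

For a real number $a$, let $\Cal R_a$ be the structure $(\R,<,+,\Z,\Z a)$. Call $a$ quadratic if $[\Q(a):\Q]\leq 2$, so that rational numbers are included. The purpose of this note is to give a short proof of the main result of Hieronymi \cite{H1}.

\begin{thmA} For every quadratic $a\in\R$, the structure $\Cal R_a$ has a decidable theory.
\end{thmA}

As in \cite{H1}, the decision procedure comes from monadic second order logic. Let $\Cal B$ be the two-sorted structure $(\N,\Cal P(\N),k\mapsto k+1,\in)$. B\"uchi's theorem \cite{Buchi} states that the theory of $\Cal B$ is decidable. Write $\lambda_a$ for the map $r\mapsto ar$ on $\R$, and $\Cal S_a$ for $(\R,<,+,\Z,\lambda_a)$. Because $\Z a=\lambda_a(\Z)$, Theorem A is a consequence of B\"uchi's theorem and the next statement.

\begin{thmB} For every quadratic $a\in\R$, an isomorphic copy of $\Cal S_a$ is definable in $\Cal B$.
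\end{thmB}

Theorem B is also known. It follows from \cite[Theorem C]{H1} together with the later result \cite[Theorem D]{H2} that $\Cal R_{\sqrt d}$ defines $\lambda_{\sqrt d}$ for rational $d>0$. Our contribution is the proof, which reaches $\Cal S_a$ directly.\newline

The argument in \cite{H1} rests on the periodic continued fraction of $a$. It uses two Ostrowski numeration systems, one for $\N$ and one for an interval, and imports an automaton for addition in the first from Hieronymi and Terry \cite{HTerry}. Addition is carried over to the second system by density. The integers are then reconstructed, and the pieces are glued to a copy of $\R$. The uniform version due to Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit \cite{Sturmian} follows the same plan, with the adder of Baranwal, Schaeffer and Shallit \cite{BSS}. The short decidability proof of Schaeffer, Shallit and Zorcic \cite{SSZ} for quadratic Beatty sequences concerns integer variables, and it also takes an Ostrowski adder as given.\newline

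We use a single positional system for all of $\R$. Its base is a number $\eps>1$ such that $a\in\Q+\Q\eps$ and $t:=\eps+\eps^{-1}$ is an integer. We allow a number to have many representations. Multiplication by $\eps$ is a shift of the digits, and a sum is verified by guessing carries for the rule $t\eps^n=\eps^{n+1}+\eps^{n-1}$. A number is non-negative iff it has a representation with non-negative digits. It is an integer iff it has a representation that is symmetric about the units digit. Once the positions $n$ and $-n$ are placed next to each other, each of these conditions is a formula of $\Cal B$. Besides B\"uchi's theorem, the only result we quote in the proof is the solvability of Pell's equation.\newline

Several of these ideas have been used before. Greedy expansions in a real base (Lemma \ref{lem:real}) are due to R\'enyi \cite{Renyi}. Lemma \ref{lem:carry} is an explicit special case of Frougny's theorem \cite{Frougny} that the representations of zero in a Pisot base are recognized by a finite automaton; see Charlier, Leroy and Rigo \cite{CLR} for the associated logic. The convolution in our proof of that lemma is a standard device in the coding of toral automorphisms, as in Schmidt \cite{Schmidt}. Hieronymi, Manthe and Schulz \cite{HMS} have shown that definability in $\Cal S_a$ corresponds to recognizability in a real base when integer and fractional parts are read in parallel, and also to recognizability in the Ostrowski system. So encodings of our kind are already known to describe $\Cal S_a$.

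The closest precedent is the work of Frougny and Sakarovitch \cite{FS}, from which we take the idea of folding a representation at the radix point. For a quadratic Pisot unit, they construct an automaton that converts the Fibonacci-type representation of a natural number into its folded greedy expansion. Shallit \cite{Shallit} gives a computer-assisted construction for the golden ratio. Their theorem could be used to define $\Z$ below. We avoid it by asking only for \emph{some} representation of each integer, which reduces the matter to the few lines of Lemma \ref{lem:int}. That symmetric sums of powers of $\eps$ are integers is classical, and symmetric expansions in base the golden ratio are studied by Shallit and Vukusic \cite{SV}.

\subsection*{Notation} The set $\N$ contains $0$. The word \textbf{definable} never allows parameters.

\section{Quadratic units}

This section contains all the arithmetic we need. We begin by choosing the base.

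\begin{fact}[Lagrange; see {\cite[Chapter 17, \S 5]{IR}}]\label{fact:pell} If $D$ is a positive integer and not a square, then $u^2-Dv^2=1$ for some positive integers $u,v$.
\end{fact}

\noindent Fix a quadratic $a\in\R$, and take a positive non-square integer $D$ with $a\in\Q(\sqrt D)$. After replacing $D$ by $4D$, we have $D\geq 8$. Let $u,v$ be as in Fact \ref{fact:pell}, so that $u\geq 3$. Put $\eps:=u+v\sqrt D$ and $t:=2u$. Since $\eps^{-1}=u-v\sqrt D$, we get
\begin{equation}\label{eq:base}
\eps+\eps^{-1}=t,\qquad 1<\eps<t,\qquad t\geq 6,\qquad a\in\Q+\Q\eps.
\end{equation}

\begin{defn} A \textbf{word} is a bounded sequence $x=(x_n)_{n\in\Z}$ of integers, called its \textbf{digits}, such that $x_n=0$ for all sufficiently large positive $n$. Its \textbf{value} is the absolutely convergent sum
\[
[x]:=\sum_{n\in\Z}x_n\eps^n.
\]
Let $W$ be the set of words with digits in $\{-t,\dots,t\}$, and $W^+$ the set of words with digits in $\{0,\dots,t\}$. A word $x$ is \textbf{symmetric} if $x_{-n}=x_n$ for all $n$. For distinct words $x,y$ we write $x\prec y$ if $x_n<y_n$ at the largest $n$ with $x_n\neq y_n$.
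\end{defn}

\noindent Words are added and negated digit by digit, and the value map is additive.

\begin{lem}\label{lem:real} Every real $r\geq 0$ is the value of a word in $W^+$. Among the words in $W^+$ with value $r$ there is a $\prec$-greatest one.
\end{lem}
\begin{proof} Take $N$ with $r<\eps^N$. For $n\geq N$, put $x_n:=0$ and $r_n:=r$. For $n=N-1,N-2,\dots$, define $x_n$ and $r_n$ by division with remainder:
\begin{equation}\label{eq:greedy}
r_{n+1}=x_n\eps^n+r_n,\qquad x_n\in\N,\qquad 0\leq r_n<\eps^n.
\end{equation}
From $r_{n+1}<\eps^{n+1}$ we get $x_n<\eps<t$, so $x\in W^+$. Moreover $r_n=r-\sum_{k\geq n}x_k\eps^k$ tends to $0$ as $n\to-\infty$, so $[x]=r$. Now suppose that $y\in W^+$ and $x\prec y$. If $n$ is largest with $x_n\neq y_n$, then
\[
[y]\geq\sum_{k\geq n}x_k\eps^k+\eps^n=r-r_n+\eps^n>r.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:int} A real number is an integer iff it is the value of a symmetric word in $W$.
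\end{lem}
\begin{proof} The numbers $\ell_n:=\eps^n+\eps^{-n}$ satisfy $\ell_0=2$, $\ell_1=t$ and $\ell_{n+1}=t\ell_n-\ell_{n-1}$. Put $w_0:=1$, and $w_n:=\ell_n$ for $n\geq 1$. Then $(w_n)_{n\in\N}$ is an unbounded sequence of positive integers with $w_{n+1}\leq tw_n$. A symmetric word $x$ has only finitely many non-zero digits, and hence
\[
[x]=\sum_{n\geq 0}x_nw_n\in\Z.
\]

For the converse it suffices to treat $r\in\N$, since words can be negated. Take $N\geq 1$ with $r<w_N$ and put $r_N:=r$. For $n=N-1,\dots,0$, carry out the division \eqref{eq:greedy} with $w_n$ in place of $\eps^n$. The quotients satisfy $0\leq x_n<w_{n+1}/w_n\leq t$. The last remainder $r_0$ is an integer in $[0,1)$, so $r=\sum_{n=0}^{N-1}x_nw_n$. Setting $x_n:=0$ for $n\geq N$ and $x_{-n}:=x_n$ for $n\geq 1$ gives a symmetric word in $W$ with value $r$.
\end{proof}

\noindent For example, for $a=\sqrt2$ we can take $\eps=3+\sqrt8$ and $t=6$. The sequence $(w_n)$ begins with $1,6,34,198$, and
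\[
100=2\cdot 34+5\cdot 6+2=2\eps^2+5\eps+2+5\eps^{-1}+2\eps^{-2}.
\]

\noindent The last lemma says that a word of value zero can be cancelled by bounded carries.

\begin{lem}\label{lem:carry} Let $d$ be a word with $|d_n|\leq 3t$ for all $n$. Then $[d]=0$ iff there is $c\in W$ such that
\begin{equation}\label{eq:carry}
d_n=tc_n-c_{n-1}-c_{n+1}\quad\text{for all } n\in\Z.
\end{equation}
\end{lem}
\begin{proof} If $c\in W$ satisfies \eqref{eq:carry}, then $[d]=(t-\eps-\eps^{-1})[c]=0$.

Conversely, suppose that $[d]=0$. For $n\in\Z$ put
\[
g_n:=\frac{\eps^{-|n|}}{\eps-\eps^{-1}},\qquad c_n:=\sum_{k\in\Z}d_k\,g_{n-k}.
\]
The $g_n$ are positive and summable, so the series for $c_n$ converges absolutely. From $t=\eps+\eps^{-1}$ we get
\begin{equation}\label{eq:green}
tg_n-g_{n-1}-g_{n+1}=\begin{cases}1,&\text{if } n=0;\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Hence the real sequence $c$ satisfies \eqref{eq:carry}. It remains to see that $c\in W$.

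Summing \eqref{eq:green} over all $n$ gives $(t-2)\sum_n g_n=1$. As $t\geq 6$, it follows that
\[
|c_n|\leq \frac{3t}{t-2}\leq t.
\]
Next, take $N$ such that $d_k=0$ for all $k>N$. For every $n\geq N$,
\[
(\eps-\eps^{-1})\,c_n=\sum_{k\leq N}d_k\eps^{k-n}=\eps^{-n}[d]=0.
\]
Finally, \eqref{eq:carry} can be written as $c_{n-1}=tc_n-c_{n+1}-d_n$. Downward induction from $c_{N+1}=c_N=0$ shows that every $c_n$ is an integer.
\end{proof}

\section{Defining $\Cal S_a$ in $\Cal B$}

We keep $a$, $\eps$ and $t$ as in \eqref{eq:base}, and translate the three lemmas into formulas. Unless another structure is named, definable means definable in $\Cal B$.

\subsection*{Defining words} The number $0$ is definable as the only non-successor. The set of even numbers is definable as the only set that contains $0$ and, for each $k$, exactly one of $k$ and $k+1$. Identify $\Z$ with $\N$ by listing it as
\[
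0,\,-1,\,1,\,-2,\,2,\,\dots,
\]
so that $n\geq 0$ corresponds to $2n$, and $n<0$ to $-2n-1$. Under this identification,
\begin{itemize}
\item the map $n\mapsto n+1$ sends even $k$ to $k+2$, sends $1$ to $0$, and sends odd $k\geq 3$ to $k-2$;
\item the map $n\mapsto -n$ fixes $0$ and exchanges each odd $k$ with $k+1$.
\end{itemize}
Both maps are therefore definable. From now on our formulas quantify over elements and subsets of $\Z$ and use these two maps. The usual order of $\Z$ is definable too, since $m\leq n$ iff $n$ lies in every subset of $\Z$ that contains $m$ and is closed under adding $1$.

Identify $x\in W$ with the tuple $(X_{-t},\dots,X_t)$, where $X_i:=\{n\in\Z : x_n=i\}$. A tuple of sets arises in this way iff every $n$ lies in exactly one $X_i$ and all sufficiently large $n$ lie in $X_0$. Hence $W$ is definable. A digit has only $2t+1$ possible values, so every condition on a fixed finite number of digits is a Boolean combination of membership statements. For instance, $x_{-n}=x_n$ is expressed by
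\[
\bigvee_{i=-t}^{t}\big(-n\in X_i\wedge n\in X_i\big).
\]
It follows that the zero word $\mathbf 0$, the set $W^+$, the map $x\mapsto -x$ and the order $\prec$ on $W$ are definable.

\subsection*{Defining addition, order, $\Z$ and $\lambda_\eps$} Each of these now takes one line.

\begin{lem}\label{lem:def} The following relations in $x,y,z\in W$ are definable:
\[
[x]+[y]=[z],\qquad [x]=[y],\qquad [x]\leq[y],\qquad [x]\in\Z,\qquad \eps[x]=[y].
\]
\end{lem}
\begin{proof} We claim that
\begin{align*}
[x]+[y]=[z] &\iff \exists c\in W\ \forall n\ \big(x_n+y_n-z_n=tc_n-c_{n-1}-c_{n+1}\big),\\
[x]=[y] &\iff [x]+[\mathbf 0]=[y],\\
[x]\leq[y] &\iff \exists z\in W^+\ \big([x]+[z]=[y]\big),\\
[x]\in\Z &\iff \exists z\in W\ \big([z]=[x]\wedge\forall n\ z_{-n}=z_n\big),\\
\eps[x]=[y] &\iff \exists z\in W\ \big([z]=[y]\wedge\forall n\ z_{n+1}=x_n\big).
\end{align*}
The first line is Lemma \ref{lem:carry} for $d=x+y-z$, and the second is trivial. The third holds because the values of words in $W^+$ are exactly the non-negative reals, by Lemma \ref{lem:real}. The fourth is Lemma \ref{lem:int}. The fifth holds because the word $(x_{n-1})_{n\in\Z}$ lies in $W$ and has value $\eps[x]$. Each right-hand side is built from conditions on digits and from relations on earlier lines, so it is definable.
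\end{proof}

\begin{proof}[Proof of Theorem B] The set
\[
G:=\{x\in W^+ \ : \ \text{there is no } y\in W^+ \text{ with } [y]=[x] \text{ and } x\prec y\}
\]
is definable, and by Lemma \ref{lem:real} the value map is a bijection from $G$ to $\R_{\geq 0}$. The only word in $W^+$ with value $0$ is $\mathbf 0$. Hence the value map is a bijection from the definable set $G\cup(-G)$ to $\R$. Restricting the relations of Lemma \ref{lem:def} to this set, we obtain a definable isomorphic copy of $\Cal S_\eps$.

By \eqref{eq:base} there are integers $m,p,q$ with $m>0$ and $ma=p+q\eps$. For $r,s\in\R$ we have $s=ar$ iff $ms=pr+q\lambda_\eps(r)$. Multiplication by a fixed integer is definable from addition, so $\Cal S_\eps$ defines $\lambda_a$.
\end{proof}

\begin{proof}[Proof of Theorem A] Since $\Z a=\lambda_a(\Z)$, Theorem B gives finitely many formulas that define a copy of $\Cal R_a$ in $\Cal B$. Given a sentence about $\Cal R_a$, substitute these formulas for its symbols and restrict its quantifiers to the domain of the copy. This effectively produces a sentence about $\Cal B$ with the same truth value, which is decided by B\"uchi's theorem.
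\end{proof}

\section{Optimality and open questions}

\subsection*{1} The hypothesis of Theorem B cannot be weakened, because $\Cal S_a$ has an undecidable theory for every non-quadratic $a$ by Hieronymi and Tychonievich \cite[Theorem B]{HT}. The step of our proof that is special to degree two is Lemma \ref{lem:int}. It works because $\eps^{-1}$ is the only other conjugate of $\eps$, so that Galois conjugation acts on finite words by reflection.

\subsection*{2} For irrational $a$, a copy of $\Cal B$ is definable in $\Cal R_a$ by \cite[Theorem D]{H1}. Every proof of Theorem A must therefore either use B\"uchi's theorem, as \cite{H1} and \cite{Sturmian} do, or yield a proof of it.

\subsection*{3} Our formulas depend on $a$ only through the integers $t,m,p,q$. If $a$ is given as $b+b'\sqrt D$ with $b,b'\in\Q$, these integers can be computed by searching for a solution of Pell's equation. Thus a single algorithm decides the theory of $\Cal S_a$ for all quadratic $a$, with $a$ as part of the input.

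\subsection*{4} We have not reproved the results of \cite{H1,H2} on what $\Cal R_a$ itself defines, namely a copy of $\Cal B$ and certain scalar multiplications. They are not needed for Theorems A and B. Nor does our method give the theorem of \cite{Sturmian} that the common theory of the structures $\Cal R_a$, for irrational $a\in(0,1)$, is decidable. We do not know whether redundant representations lead to a comparably short proof of that result.

\end{document}
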